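\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\Rd{{\RR^d}}
\def\EE{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}

\title[Sharp Gaussian estimates for signed potentials]{Sharp global Gaussian estimates for Schr\"odinger heat kernels with potentials of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the potentials $V$, of any sign and size, for which the heat kernel of $\Delta+V$ is globally comparable with the Gaussian kernel. For $V\ge0$ and $d\ge3$ the criterion is the integral test of Bogdan, Dziuba\'nski and Szczypkowski combined with strong subcriticality. On the line it is a Besov condition on the ground state. We also prove pointwise two-sided estimates of the heat kernel.
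\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\in\NN$ and denote the heat kernel of $\Delta$ on $\Rd$ by
$$g(t,x,y)=(4\pi t)^{-d/2}e^{-|y-x|^2/(4t)}.$$
We write $\EE_x$ for the expectation of the corresponding Brownian motion $X$ started at $x$, and $\EE^t_{x,y}$ for that of its bridge from $x$ to $y$ in time $t$. Let $V\colon\Rd\to\RR$ be a Borel function such that
\begin{equation}\label{H}
\int_0^1\int_{|z-x|<1}g(s,x,z)|V(z)|\,dz\,ds<\infty\qquad\text{for each }x\in\Rd.
\end{equation}
Then $V\in L^1_{loc}$, and $A_s=\int_0^sV(X_r)\,dr$ converges absolutely almost surely under each of these laws. The heat kernel of $\Delta+V$ is
\begin{equation}\label{FK}
G(t,x,y)=G_V(t,x,y)=g(t,x,y)\,\EE^t_{x,y}e^{A_t}\in(0,\infty].
\end{equation}
Our subject is the \emph{sharp global Gaussian bounds}: for some $0<c_1\le c_2<\infty$,
\begin{equation}\label{sharp}
c_1\le\frac{G(t,x,y)}{g(t,x,y)}\le c_2,\qquad t>0,\ x,y\in\Rd.
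\end{equation}
Assumption \eqref{H} involves no uniformity in $x$. It is automatic if a kernel obeying \eqref{sharp} satisfies Duhamel's formula with an absolutely convergent integral.

Following Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS}, put
$$S(V,t,x,y)=\int_0^t\int_\Rd\frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}|V(z)|\,dz\,ds,$$
and, for $d\ge3$,
$$\|V\|_K=\sup_{x,y\in\Rd}\int_\Rd\frac{e^{-(|z||y|-z\cdot y)/2}}{|z|^{d-2}}(1+|z||y|)^{(d-3)/2}|V(x+z)|\,dz.$$
Their main result \cite[Theorem~1.2]{BDS} is the comparison
\begin{equation}\label{SK}
M_1\|V\|_K\le\|S(V)\|_\infty\le M_2\|V\|_K,
\end{equation}
where $M_1,M_2>0$ depend only on $d$. It shows that $\|V\|_K<\infty$ characterizes \eqref{sharp} for $V\le0$. For other $V$ it gives the sufficient condition that $\|V^-\|_K<\infty$ and $\|V^+\|_K<1/M_2$.

Our first theorem covers every potential and every dimension.

\begin{thm}\label{thm:all}
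Let $d\ge1$. The following are equivalent, where $M\in[1,\infty)$ is to be independent of $t,\lambda,x,y$ and $\alpha$.
\begin{enumerate}
\item[(a)] The bounds \eqref{sharp} hold.
\item[(b)] For some $M$, all $t>0$ and all $x,\alpha\in\Rd$,
$$M^{-1}\le\EE_x\exp\int_0^tV(X_s+2s\alpha)\,ds\le M.$$
\item[(c)] For some $M$ and all $\lambda>0$, the kernels $R^V_\lambda=\int_0^\infty e^{-\lambda t}G_V(t,\cdot,\cdot)\,dt$ satisfy $M^{-1}R^0_\lambda\le R^V_\lambda\le MR^0_\lambda$.
\item[(d)] For some $M$ and every $\alpha\in\Rd$ there is a distributional solution $u_\alpha$ of $\Delta u+Vu=|\alpha|^2u$ with $M^{-1}e^{\alpha\cdot x}\le u_\alpha(x)\le Me^{\alpha\cdot x}$ on $\Rd$.
\end{enumerate}
Each of {\rm(b), (c), (d)} gives \eqref{sharp} with $c_1,c_2$ depending only on $d$ and $M$.
\end{thm}

Unless both $V^+$ and $V^-$ fail the test of \cite{BDS}, the criterion can be made explicit. Let $\beta(V)\in[0,\infty]$ be the least constant in
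\begin{equation}\label{beta}
\int V^+f^2\,dx\le\beta(V)\int\big(|\nabla f|^2+V^-f^2\big)\,dx,\qquad f\in C_c^\infty(\Rd).
\end{equation}
The condition $\beta(V)<1$ is the strong subcriticality of Davies and Simon \cite{DS}.

\begin{thm}\label{thm:K}
Let $d\ge3$ and suppose that at least one of $\|V^+\|_K$, $\|V^-\|_K$ is finite. Then \eqref{sharp} holds if and only if $\|V\|_K<\infty$ and $\beta(V)<1$.
\end{thm}

For $V\le0$ we have $\beta(V)=0$, and we recover \cite[Corollary~1.3]{BDS}. For the opposite sign the theorem reads as follows.

\begin{cor}\label{cor:pos}
Let $d\ge3$ and $V\ge0$. Then \eqref{sharp} holds if and only if $\|V\|_K<\infty$ and there is $\beta<1$ with $\int Vf^2\le\beta\int|\nabla f|^2$ for all $f\in C_c^\infty(\Rd)$.
\end{cor}

Theorem~\ref{thm:K} comes from a pointwise estimate, which is also informative when $S(V)$ is unbounded. It does not require \eqref{H}.

\begin{thm}\label{thm:point}
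Let $d\ge3$, $\beta=\beta(V)<1$ and $b=\beta(V^-)\in[0,\infty]$. At each point $(t,x,y)$ where $S(V)$ is finite,
\begin{equation}\label{point}
S(V^+)-S(V^-)\le\log\frac Gg\le\frac{C}{(1-\beta)^{1+d/2}}\,S(V^+)-\frac{1-\beta}{4+6bd}\,S(V^-),
\end{equation}
where $C$ depends only on $d$. The last term is zero if $b=\infty$.
\end{thm}

Here $b$ is the least constant in $\int V^-f^2\le b\int|\nabla f|^2$. Thus $|\log(G/g)|\approx S(V)$ pointwise if $V\ge0$ and $\beta<1$, and also if $V\le0$ and $b<\infty$. The sign $\approx$ stands for two-sided comparability with positive constants.

The threshold $\beta<1$ is optimal. Indeed, let $V\ge0$ and $0<\|V\|_K<\infty$. By Corollary~\ref{cor:pos}, the potential $V/\beta(V)$ has bounded $S$ but unbounded $G/g$.

To make \eqref{point} concrete we record a pointwise version of \eqref{SK}.

\begin{prop}\label{prop:S}
Let $d\ge3$, $r_1=|z-x|$ and $r_2=|z-y|$. With constants depending only on $d$,
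$$S(V,t,x,y)\approx\int_\Rd\big(r_1^{2-d}+r_2^{2-d}\big)\Big(1+\frac{r_1r_2}t\Big)^{\frac{d-3}2}e^{-\frac{(r_1+r_2)^2-|x-y|^2}{4t}}|V(z)|\,dz.$$
\end{prop}

On the line no nontrivial potential of one sign satisfies \eqref{sharp}, see \cite{BDS}. Many signed potentials do, and we can describe all of them.

\begin{thm}\label{thm:line}
Let $d=1$ and $V\in L^1_{loc}(\RR)$. Then \eqref{sharp} holds if and only if the equation $h''+Vh=0$ has a solution with $0<\inf h\le\sup h<\infty$ and
\begin{equation}\label{besov}
\sup_{r>0}\frac1r\int_\RR|h(x+r)-h(x)|^2\,dx<\infty.
\end{equation}
\end{thm}

For example, let $h=2+\tanh$ and $V(z)=-h''(z_1)/h(z_1)$ on $\Rd$, $d\ge3$. The ratio $G/g$ is the same as in dimension one, so \eqref{sharp} holds. Yet $\|V^+\|_K=\|V^-\|_K=\infty$, because a slab has infinite Newtonian potential. Hence the hypothesis of Theorem~\ref{thm:K} cannot be dropped, and no condition on $|V|$ can replace Theorem~\ref{thm:all}. For general signed $V$ and $d\ge2$ we do not have an integral test as explicit as \eqref{besov}.

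We now compare these results with earlier work. Sufficient conditions for \eqref{sharp} were found by Liskevich and Semenov \cite{LS}, Zhang \cite{Z}, and Milman and Semenov \cite{MS}. They require a supremum of integrals of $V^+$ to be small, for instance $\|\Delta^{-1}V^+\|_\infty<1$ when $d=3$. The expanded version \cite{BDS2} of \cite{BDS} singles out the characterization for potentials with positive values as the difficult case. The local in time theory of Jakubowski and Szczypkowski \cite{JS} likewise has separate necessary and sufficient conditions for $V\ge0$. Remark~\ref{rem:local} closes that gap for $d\ge3$.

Ganguly and Pinchover \cite{GP} proved comparability of heat kernels of subcritical operators on manifolds, under a doubling condition. Their potentials lie in $L^p_{loc}$ with $p>d/2$, and are compactly supported or, more generally, small perturbations. Theorem~\ref{thm:K} needs neither local $L^p$ regularity nor smallness at infinity. For plain Gaussian bounds, where the constant in the exponent may change, the role of subcriticality is known \cite{T,De,KKK}, and so is the role of the case $\alpha=0$ of (d), see \cite{Gr}.

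Theorem~\ref{thm:point} and Corollary~\ref{cor:pos} are parabolic counterparts of the results of Frazier, Nazarov and Verbitsky \cite{FNV} on Green functions with $V\ge0$. Their method requires a symmetric quasi-metric kernel, and the space-time heat kernel is not of this type. We use instead an eigenvalue bound along the bridge, modelled on a lemma for stationary Markov processes \cite[Appendix~1, Section~7]{KL}.

The upper bound in Theorem~\ref{thm:all} combines Nash's inequality with the exponential weights of Davies \cite{Da}, in the spirit of \cite{LS,MS}. The lower bound adapts the logarithmic argument of Nash \cite{N}, as presented by Fabes and Stroock \cite{FS}. We replace their fixed weight by a solution of the adjoint equation, so that the uncontrolled drift cancels. For related uses of exponential solutions in periodic media see \cite{No}. Quadratic oscillation conditions akin to \eqref{besov} appear in the spectral theory of strings \cite{BD}.

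Section~\ref{sec:proofs} contains the proofs of the four theorems. Three technical lemmas and the proof of Proposition~\ref{prop:S} are deferred to Section~\ref{sec:app}.

\section{Proofs of main results}\label{sec:proofs}

Let $\cC$ be the algebra of bounded, compactly supported functions in $H^1(\Rd)$. By mollification, \eqref{beta} extends to $f\in\cC$. We use the Feynman--Kac theorem in the following form \cite[Section~6]{Si}. If $U\in L^1_{loc}$ is bounded above, then $G_U$ is the kernel of the self-adjoint semigroup of the closed form
$$Q_U(f)=\int(|\nabla f|^2-Uf^2)\,dx,\qquad f\in H^1\cap L^2(U^-dx).$$
Truncation and cut-off show that $\cC$ is a core for this form.

We begin with the implication (d)$\Rightarrow$(a). Up to the end of Lemma~\ref{lem:low} we assume (d), and all constants depend only on $d$ and $M$.

A locally bounded function $u$ with $\Delta u\in L^1_{loc}$ belongs to $H^1_{loc}$. To see this, apply the identity $\int\eta^2|\nabla u|^2=\frac12\int u^2\Delta(\eta^2)-\int\eta^2u\Delta u$, $\eta\in C_c^\infty$, to the mollifications of $u$. Hence $u_\alpha\in H^1_{loc}$, and its equation may be tested with functions from $\cC$. Put
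$$h=u_0,\qquad\psi_\alpha=u_\alpha/h,\qquad d\mu=h^2dx,\qquad\cE(f,v)=\int\nabla f\cdot\nabla v\,d\mu.$$
Then $\mu\approx dx$, $\psi_\alpha\approx e^{\alpha\cdot x}$ and $h\,\cC=\cC$. Let $f\in\cC$. Test the equation for $u_\alpha$ with $hf$, test the equation for $h$ with $u_\alpha f$, and subtract. This gives
\begin{equation}\label{psi}
\cE(\psi_\alpha,f)=-|\alpha|^2\int\psi_\alpha f\,d\mu.
\end{equation}
Testing the equation for $h$ with $hf^2$ gives
\begin{equation}\label{gs}
Q_V(hf)=\cE(f,f).
\end{equation}

Let $P_t$ be the semigroup on $L^2(\mu)$ of the Dirichlet form $(\cE,H^1)$. We need two standard facts about it. First, by De Giorgi--Nash--Moser theory \cite{SC}, $P_t$ has a continuous symmetric kernel $p(t,x,y)\ge0$ with respect to $\mu$, and the weak solutions $\psi_\alpha$ of \eqref{psi} may be taken continuous.

Second, for $k\in\RR$ let $L^2_k=L^2(e^{2k|x|}dx)$ and $H^1_k=\{f:f,|\nabla f|\in L^2_k\}$. Then $P_t$ is strongly continuous on $L^2_k$. For $f\in L^2_k$ the map $t\mapsto P_tf$ is $C^1$ from $(0,\infty)$ to $H^1_k$, and
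\begin{equation}\label{weak}
\int(\partial_tP_tf)\,v\,d\mu=-\cE(P_tf,v),\qquad v\in H^1_{-k}.
\end{equation}
Indeed, for $\phi=k|x|$ the operators $e^\phi P_te^{-\phi}$ form the analytic semigroup of the closed sectorial form $\int(\nabla f-f\nabla\phi)\cdot(\nabla v+v\nabla\phi)\,d\mu$ on $H^1$. For $\phi_n=k(|x|\wedge n)$ this is a similarity, and the statement passes to the limit because $\nabla\phi_n\to\nabla\phi$ boundedly and a.e.

\begin{lem}\label{lem:id}
For each $t>0$ we have $G(t,x,y)=h(x)h(y)p(t,x,y)$ for almost all $(x,y)$.
\end{lem}

\begin{proof}
The right-hand side is the kernel of $e^{-tH}$, where $H$ is the operator on $L^2(dx)$ of the closed form $\cE(f/h,f/h)$. This form has core $\cC$, on which it equals $Q_V$ by \eqref{gs}. Let $H_n$ be the operator of $Q_{V\wedge n}$. On $\cC$ we have $Q_{V\wedge n}\downarrow Q_V\ge0$. For real $\varphi\in L^2$,
$$\langle\varphi,(1+H_n)^{-1}\varphi\rangle=\sup_{f\in\cC}\big(2\langle\varphi,f\rangle-\|f\|_2^2-Q_{V\wedge n}(f)\big).$$
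Interchanging the suprema in $n$ and $f$, we see that this increases to $\langle\varphi,(1+H)^{-1}\varphi\rangle$. Being monotone, the resolvents converge strongly, and hence so do the semigroups. It remains to note that $G_{V\wedge n}\uparrow G$.
\end{proof}

\begin{lem}\label{lem:up}
We have $p\le Cg$ and $P_t\psi_\alpha=e^{t|\alpha|^2}\psi_\alpha$ everywhere.
\end{lem}

\begin{proof}
Taking $f=\eta^2\psi_\alpha$ in \eqref{psi} gives $\int\eta^2|\nabla\psi_\alpha|^2d\mu\le4\int\psi_\alpha^2|\nabla\eta|^2d\mu$. Summing over unit balls we get $\psi_\alpha\in H^1_{-k}$ for $k>|\alpha|$. By density, \eqref{psi} then holds for $f\in H^1_k$. By \eqref{weak}, for $f\in\cC$,
$$\frac d{dt}\int\psi_\alpha P_tf\,d\mu=|\alpha|^2\int\psi_\alpha P_tf\,d\mu.$$
By symmetry, $P_t\psi_\alpha=e^{t|\alpha|^2}\psi_\alpha$ a.e.

Let $0\le f\in\cC$ and $f_t=T^\alpha_tf:=e^{-\alpha\cdot x-t|\alpha|^2}P_t(e^{\alpha\cdot x}f)$. In this paragraph norms refer to $\mu$. Since $e^{-\alpha\cdot x}\approx\psi_{-\alpha}$, the identity just proved gives $\|f_t\|_1\le M^4\|f\|_1$. By \eqref{weak},
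$$\frac d{dt}\|f_t\|_2^2=-2|\alpha|^2\|f_t\|_2^2-2\cE(e^{\alpha\cdot x}f_t,e^{-\alpha\cdot x}f_t)=-2\cE(f_t,f_t).$$
Nash's inequality $\|v\|_2^{2+4/d}\le C\cE(v,v)\|v\|_1^{4/d}$ now yields $\|T^\alpha_t\|_{1\to2}\le Ct^{-d/4}$. The adjoint of $T^\alpha_t$ is $T^{-\alpha}_t$, so $\|T^\alpha_t\|_{1\to\infty}\le Ct^{-d/2}$. As $p$ is continuous,
$$e^{\alpha\cdot(y-x)-t|\alpha|^2}p(t,x,y)\le Ct^{-d/2}$$
for all $t,x,y,\alpha$. The choice $\alpha=(y-x)/(2t)$ gives $p\le Cg$. By dominated convergence $P_t\psi_\alpha$ is then continuous, so the second assertion holds everywhere.
\end{proof}

\begin{lem}\label{lem:low}
We have $p\ge cg$.
\end{lem}

\begin{proof}
The dilation $V\mapsto r^2V(r\,\cdot)$ preserves (d) with the same $M$, so it suffices to treat $t=4$. Fix $x,y$ and put $\alpha=(y-x)/8$ and $o=(x+y)/2$. Define
$$dm=\psi_\alpha\psi_{-\alpha}\,d\mu\approx dz,\qquad q_s(z,w)=\frac{e^{-s|\alpha|^2}p(s,z,w)}{\psi_\alpha(z)\psi_{-\alpha}(w)}.$$
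The kernels $q_s$ satisfy the Chapman--Kolmogorov equations with respect to $m$. By Lemma~\ref{lem:up},
\begin{equation}\label{q}
\begin{gathered}
\int q_s(z,w)\,m(dw)=\int q_s(z,w)\,m(dz)=1,\\
q_s(z,w)\le Cg(s,z+2s\alpha,w).
\end{gathered}
\end{equation}
Since $q_4(x,y)\approx p(4,x,y)/g(4,x,y)$, we have to show that $q_4(x,y)\ge c$.

Let $\rho_0$ be the multiple of $e^{-|z-o|}$ with $\int\rho_0\,dm=1$. Put
$$\rho_s(w)=\int\rho_0(z)q_s(z,w)\,m(dz),\qquad d\nu_s=\rho_s\,dm.$$
Each $\nu_s$ is a probability measure. We claim that
\begin{equation}\label{rho}
\rho_s(w)\approx e^{-|w-o-2s\alpha|},\qquad0\le s\le2.
\end{equation}
Indeed, $|z-o|$ and $|w-o-2s\alpha|$ differ by at most $\xi=|z+2s\alpha-w|$. By \eqref{q}, the mean of $e^\xi$ under the probability measure $q_s(z,w)\,m(dz)$ is at most $C$. By Jensen's inequality the mean of $e^{-\xi}$ is at least $1/C$, and \eqref{rho} follows.

The log-concave measure $e^{-|z|}dz$ satisfies a Poincar\'e inequality \cite{Bo}. Therefore, by \eqref{rho}, for bounded $v\in H^1_{loc}$ and $0\le s\le2$,
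\begin{equation}\label{poinc}
\inf_{a\in\RR}\int(v-a)^2\,d\nu_s\le C\int|\nabla v|^2\,d\nu_s.
\end{equation}

For $0\le s\le1$ let $f_s(z)=q_{2-s}(z,y)$. Then $0\le f_s\le C$. Moreover $\int f_s\,d\nu_s=\rho_2(y)=:\theta$, and $\theta\approx1$ by \eqref{rho}, because $y=o+4\alpha$. It follows that $\nu_s(f_s\ge\theta/2)\ge c$. For $\delta>0$ put
$$F(s)=\int\log(f_s+\delta)\,d\nu_s,\qquad Y(s)=\log(\theta/2)-F(s).$$
By Lemma~\ref{lem:F} below and \eqref{poinc}, for $0<s<1$,
$$Y'(s)=\int|\nabla\log(f_s+\delta)|^2d\nu_s\ge c\int\big(\log(f_s+\delta)-F(s)\big)^2d\nu_s\ge c'\,Y^+(s)^2.$$
In the last step we integrated over $\{f_s\ge\theta/2\}$ only. If $Y(0)>0$, then $Y>0$ and $(1/Y)'\le-c'$ on $(0,1)$, which forces $Y(0)\le1/c'$. So in any case $F(0)\ge-C$. Letting $\delta\to0$ we obtain
$$\int\log q_2(z,y)\,\nu_0(dz)\ge-C.$$
Exchanging $x$ and $y$ replaces $\alpha$ by $-\alpha$, transposes $q_s$, and leaves $m$ and $\nu_0$ unchanged. Thus also $\int\log q_2(x,z)\,\nu_0(dz)\ge-C$. Since $\rho_0\le C$, Jensen's inequality gives
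\[q_4(x,y)\ge c\int q_2(x,z)q_2(z,y)\,\nu_0(dz)\ge c\,e^{-2C}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A constant drift does not change the Brownian bridges. Hence the expectation in (b) equals
$$\int\frac{G(t,x,y)}{g(t,x,y)}\,g(t,x+2t\alpha,y)\,dy=\int G(t,x,y)e^{\alpha\cdot(y-x)-t|\alpha|^2}dy.$$
So (a) implies (b). Integration in time shows that (a) implies (c).

Assume (b) or (c), and fix $\alpha$. For $\lambda>0$ let
$$r_\lambda(x)=\lambda\int R^V_{\lambda+|\alpha|^2}(x,y)e^{\alpha\cdot y}\,dy.$$
Either assumption gives $M^{-1}\le e^{-\alpha\cdot x}r_\lambda(x)\le M$. By Lemma~\ref{lem:res},
$$(\Delta+V-|\alpha|^2)r_\lambda=\lambda(r_\lambda-e^{\alpha\cdot x})$$
in distributions. Along a sequence $\lambda\to0$, the functions $e^{-\alpha\cdot x}r_\lambda$ converge weak$^*$ in $L^\infty$ to a limit, which we denote by $e^{-\alpha\cdot x}u_\alpha$. Since $V\in L^1_{loc}$, we may pass to the limit in the equation. This gives (d).

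Assume (d). By Lemmas~\ref{lem:id}--\ref{lem:low}, the bounds \eqref{sharp} hold for each $t$ and almost all $(x,y)$. Now fix arbitrary $t,x,y$ and $0<\varepsilon<t/2$. Given the bridge outside the time interval $(\varepsilon,t-\varepsilon)$, the conditional expectation of $e^{A_{t-\varepsilon}-A_\varepsilon}$ is $(G/g)(t-2\varepsilon,X_\varepsilon,X_{t-\varepsilon})$. It lies in $[c_1,c_2]$ almost surely, because $(X_\varepsilon,X_{t-\varepsilon})$ has a density. Hence
$$\EE^t_{x,y}e^{A_{t-\varepsilon}-A_\varepsilon}\le c_2,\qquad\EE^t_{x,y}e^{A_t}\ge c_1\EE^t_{x,y}e^{A_\varepsilon+A_t-A_{t-\varepsilon}}.$$
Fatou's lemma, applied to both inequalities as $\varepsilon\to0$, gives (a).
\end{proof}

We turn to Theorem~\ref{thm:point}, whose proof is independent of the above. For a Gaussian probability measure $\gamma$ with covariance a positive multiple of the identity, let
$$\Lambda(V,\gamma)=\sup\Big\{\int(Vu^2-|\nabla u|^2)\,d\gamma:\ u\in\cC,\ \int u^2d\gamma=1\Big\}.$$
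For fixed $t,x,y$, the marginals of the bridge,
$$\gamma_s(dz)=\frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}\,dz,\qquad0<s<t,$$
are measures of this kind, and $S(V,t,x,y)=\int_0^t\int|V|\,d\gamma_s\,ds$. If this is finite, then $V\in L^1_{loc}$ and \eqref{FK} is meaningful at $(t,x,y)$. The function $s\mapsto\Lambda(V,\gamma_s)$ is then lower semicontinuous, hence measurable.

\begin{lem}\label{lem:spec}
Suppose that $S(V,t,x,y)<\infty$ and $\Lambda(V,\gamma_s)\le\ell(s)$ with $\ell\in L^1(0,t)$. Then $G(t,x,y)\le g(t,x,y)\exp\int_0^t\ell(s)\,ds$.
\end{lem}

\begin{proof}
First let $V$ be smooth and bounded together with all its derivatives. If $B$ is the bridge from $0$ to $0$ in time $1$, then
$$v(s,z):=\frac{G(t-s,z,y)}{g(t-s,z,y)}=\EE\exp\Big((t-s)\int_0^1V\big((1-r)z+ry+\sqrt{t-s}\,B_r\big)dr\Big).$$
So $v$ is smooth, it is bounded with its derivatives on $[0,t-\varepsilon]\times\Rd$, and it tends uniformly to $1$ as $s\to t$. It solves $(\partial_s+L_s+V)v=0$, where $L_s=\Delta+\frac{y-z}{t-s}\cdot\nabla$ is the generator of the bridge. Therefore $I(s)=\int v(s,\cdot)^2d\gamma_s$ satisfies
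$$I'(s)=\int(\partial_s+L_s)(v^2)\,d\gamma_s=2\int(|\nabla v|^2-Vv^2)\,d\gamma_s\ge-2\Lambda(V,\gamma_s)I(s).$$
Since $I(0+)=v(0,x)^2$ and $I(t-)=1$, we get
\begin{equation}\label{spec}
G(t,x,y)\le g(t,x,y)\exp\int_0^t\Lambda(V,\gamma_s)\,ds.
\end{equation}

If $V$ is bounded, its mollifications $V_n$ converge to $V$ boundedly and a.e. Each $\gamma_s$ has a density, so $G_{V_n}(t,x,y)\to G(t,x,y)$. By Lemma~\ref{lem:usc} and Fatou's lemma, \eqref{spec} passes to the limit. If $V$ is only bounded above, we argue in the same way with $V_n=V\vee(-n)$, using $G\le G_{V_n}$. In general, $G_{V\wedge n}\uparrow G$ and $\Lambda(V\wedge n,\gamma_s)\le\ell(s)$.
\end{proof}

The next lemma bounds the eigenvalue $\Lambda$ by a quantity linear in the potential, on the whole subcritical range.

\begin{lem}\label{lem:key}
Let $d\ge3$ and $V\in L^1_{loc}$.
\begin{enumerate}
\item[(i)] If $\beta=\beta(V)<1$, then $\Lambda(V,\gamma)\le C(1-\beta)^{-1-d/2}\int V^+d\gamma$, where $C$ depends only on $d$.
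\item[(ii)] If $b=\beta(V^-)<\infty$, then $\Lambda(-V^-,\gamma)\le-(2+3bd)^{-1}\int V^-d\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are invariant under translations and dilations. So let $\gamma$ have the density $\gamma(z)=(2\pi)^{-d/2}e^{-|z|^2/2}$. For $v\in\cC+\RR$ and $f=v\sqrt\gamma$, integration by parts gives
\begin{equation}\label{osc}
\int|\nabla f|^2dz=\int|\nabla v|^2d\gamma+\int\Big(\frac d2-\frac{|z|^2}4\Big)f^2dz.
\end{equation}
Let $u\in\cC$ with $\int u^2d\gamma=1$, and put $D=\int|\nabla u|^2d\gamma$. We may assume that $u\ge0$.

(i) For $k>0$ take $v=(u-k)^+$. The last integrand in \eqref{osc} is positive only on the set $\Omega=\{u>k,\ |z|^2<2d\}$. By Chebyshev's inequality, the Lebesgue measure of $\Omega$ is at most $(2\pi)^{d/2}e^dk^{-2}$. By the H\"older and Sobolev inequalities, with $c_0$ depending only on $d$,
$$\int|\nabla f|^2dz\le D+\frac d2\int_\Omega f^2dz\le D+c_0k^{-4/d}\int|\nabla f|^2dz.$$
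Let $\theta=(1+\beta)/2$, so that $\beta\le\theta^2$, and choose $k$ with $c_0k^{-4/d}=1-\theta$. Then $\int|\nabla f|^2\le D/\theta$. We have $u^2\le(v+k)^2\le v^2/\theta+k^2/(1-\theta)$. Applying \eqref{beta} to $f$ and using $v\le u$, we obtain
\begin{align*}
\int V^+u^2d\gamma&\le\frac\beta\theta\Big(\int|\nabla f|^2dz+\int V^-v^2d\gamma\Big)+\frac{k^2}{1-\theta}\int V^+d\gamma\\
&\le D+\int V^-u^2d\gamma+\frac{c_0^{d/2}}{(1-\theta)^{1+d/2}}\int V^+d\gamma.
\end{align*}

(ii) By Fatou's lemma, $\int V^-f^2\le b\int|\nabla f|^2$ for all $f\in H^1$. Let $\bar u=\int u\,d\gamma$. The Gaussian Poincar\'e inequality reads $1-\bar u^2=\int(u-\bar u)^2d\gamma\le D$. Using \eqref{osc} with $v=1$ and with $v=u-\bar u$, we get
$$\int V^-d\gamma\le\frac{bd}2,\qquad\int V^-(u-\bar u)^2d\gamma\le b\Big(1+\frac d2\Big)D.$$
Since $1\le\bar u^2+D\le2u^2+2(u-\bar u)^2+D$, it follows that
\[\int V^-d\gamma\le2\int V^-u^2d\gamma+b\Big(2+\frac{3d}2\Big)D\le(2+3bd)\Big(\int V^-u^2d\gamma+D\Big).\qedhere\]
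\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The lower bound is the well-known consequence of Jensen's inequality in \eqref{FK}. For the upper bound let $\theta=(1+\beta)/2$ and $U=V^+/\theta-V^-$. Then $\beta(U)=\beta/\theta$, so $1-\beta(U)\ge(1-\beta)/2$. Since $V=\theta U+(1-\theta)(-V^-)$, H\"older's inequality gives
$$G/g\le(G_U/g)^\theta\,(G_{-V^-}/g)^{1-\theta}.$$
We estimate the first factor by Lemmas~\ref{lem:spec} and \ref{lem:key}(i). We estimate the second by Lemmas~\ref{lem:spec} and \ref{lem:key}(ii) if $b<\infty$, and by $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Sufficiency follows from \eqref{SK} and \eqref{point}. Conversely, assume \eqref{sharp}. Along the bridge,
$$e^{A_t}+\int_0^te^{A_s}V^-(X_s)\,ds=1+\int_0^te^{A_s}V^+(X_s)\,ds.$$
The conditional expectation of $e^{A_s}$ given $X_s$ is $(G/g)(s,x,X_s)\in[c_1,c_2]$. Taking expectations, we get
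$$c_1S(V^-)\le1+c_2S(V^+),\qquad c_1S(V^+)\le c_2+c_2S(V^-).$$
By the hypothesis and \eqref{SK}, one of $S(V^\pm)$ is bounded. Hence both are, and $\|V\|_K<\infty$.

Choose $\varepsilon>0$ with $\varepsilon c_2\|S(V^+)\|_\infty\le1/2$, and let $U=V+\varepsilon V^+$. Expanding $\exp(\varepsilon\int_0^tV^+(X_s)ds)$ in a power series gives $G_U=\sum_{n\ge0}\varepsilon^nG^{(n)}$, where $G^{(0)}=G$ and
$$G^{(n+1)}(t,x,y)=\int_0^t\int G^{(n)}(s,x,z)V^+(z)G(t-s,z,y)\,dz\,ds.$$
By induction $G^{(n)}\le c_2^{n+1}\|S(V^+)\|_\infty^n\,g$, so $G_U\le2c_2g$. For each $n$ the self-adjoint semigroup of $Q_{U\wedge n}$ is therefore bounded uniformly in time, which means that $Q_{U\wedge n}\ge0$. Letting $n\to\infty$ we obtain $\beta(V)\le1/(1+\varepsilon)$.
\end{proof}

\begin{rem}\label{rem:local}\rm
Let $d\ge3$, $V\ge0$ and $0<T<\infty$. The bounds \eqref{sharp} hold for $t\le T$ if and only if $S(V)$ is bounded for $t\le T$ and $\beta(V-\lambda)<1$ for some $\lambda\ge0$.

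For sufficiency, apply \eqref{point} to $V-\lambda$ and use $g\le G=e^{\lambda t}G_{V-\lambda}$. For necessity, the last proof shows that $S(V)$ is bounded and $G_{(1+\varepsilon)V}\le2c_2g$ for $t\le T$. By the semigroup property, $G_{(1+\varepsilon)V}\le2c_2e^{\lambda t}g$ for some $\lambda\ge0$ and all $t$. As before, $Q_{(1+\varepsilon)V-\lambda}\ge0$ on $\cC$. Finally, $(1+\varepsilon)(V-\lambda)^+-(V-\lambda)^-\le(1+\varepsilon)V-\lambda$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For $d=1$, condition \eqref{H} is local integrability. By Theorem~\ref{thm:all}, a solution $h\approx1$ is necessary for \eqref{sharp}, so we fix one and put $a=h^2$. Condition \eqref{besov} for $h$ is equivalent to the same condition for $a$. We show that it is equivalent to (d). By reflection it is enough to consider $\alpha>0$. Constants below do not depend on $\alpha$.

The function $u=h\psi$ solves $u''+Vu=\alpha^2u$ if and only if $(a\psi')'=\alpha^2a\psi$. For $\psi>0$ and $n=a\psi'/(\alpha\psi)$, this is the Riccati equation
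\begin{equation}\label{ric}
n'=\alpha\,\frac{a+n}a\,(a-n).
\end{equation}
If $n>0$, then $\psi'/\psi=\alpha n/a$ and \eqref{ric} give
\begin{equation}\label{mono}
\frac d{dx}\log\big(e^{-\alpha x}\psi\sqrt n\big)=\alpha\,\frac{(a-n)^2}{2an}.
\end{equation}

Assume (d), and let $\psi=u_\alpha/h\approx e^{\alpha x}$. The increasing function $a\psi'$ tends to $0$ at $-\infty$, since otherwise $\psi$ would be unbounded there. Thus $a\psi'=\alpha^2\int_{-\infty}^xa\psi\approx\alpha e^{\alpha x}$, so $n\approx1$. Integrating \eqref{mono} over $\RR$ gives $\|a-n\|_2^2\le C/\alpha$, and then \eqref{ric} gives $\|n'\|_2^2\le C\alpha$. With $\alpha=1/r$ we conclude that
$$\|a(\cdot+r)-a\|_2\le2\|a-n\|_2+r\|n'\|_2\le C\sqrt r.$$

Conversely, assume \eqref{besov}. The interval $[\inf a,\sup a]$ is forward invariant for \eqref{ric}. Starting solutions at points tending to $-\infty$ and using the Arzel\`a--Ascoli theorem, we obtain a solution $n$ on $\RR$ with values in this interval. Then $\psi(x)=\exp(\alpha\int_0^xn/a)$ solves $(a\psi')'=\alpha^2a\psi$.

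Let $\tilde a(x)=\alpha\int_0^{1/\alpha}a(x+r)\,dr$. By \eqref{besov}, $\|a-\tilde a\|_2^2\le C/\alpha$ and $\|\tilde a'\|_2^2\le C\alpha$. The bounded function $w=n-\tilde a$ satisfies
$$w'=-\kappa w+\kappa(a-\tilde a)-\tilde a',\qquad\kappa=\alpha(a+n)/a\in[\alpha,C\alpha].$$
Therefore
$$|w(x)|\le\int_{-\infty}^xe^{-\alpha(x-z)}\big(C\alpha|a-\tilde a|+|\tilde a'|\big)(z)\,dz.$$
Young's inequality gives $\|w\|_2^2\le C/\alpha$, so $\alpha\|a-n\|_2^2\le C$. By \eqref{mono} and $\psi(0)=1$ we get $\psi\approx e^{\alpha x}$, which is (d).
\end{proof}

\section{Appendix}\label{sec:app}

Here we prove the auxiliary statements used above.

\begin{lem}\label{lem:F}
In the proof of Lemma~\ref{lem:low}, the function $F$ is continuous on $[0,1]$, and $F'(s)=-\int|\nabla\log(f_s+\delta)|^2d\nu_s$ for $0<s<1$.
\end{lem}

\begin{proof}
Write $\psi=\psi_\alpha$, $\lambda=|\alpha|^2$, $\cE_\lambda(f,v)=\cE(f,v)+\lambda\int fv\,d\mu$ and $\Phi(r)=\log(1+r/\delta)$. Put $a_s=\psi f_s$ and $b_s=\psi_{-\alpha}\rho_s$. Then
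$$a_s=e^{-(1-s)\lambda}P_{1-s}a_1,\qquad b_s=e^{-s\lambda}P_sb_0,$$
and
$$F(s)=\log\delta+\int\Phi(a_s/\psi)\,\psi\,b_s\,d\mu.$$

By Lemma~\ref{lem:up}, $a_s$ has Gaussian decay. The functions $\psi$, $1/\psi$ and $b_s$ grow at most exponentially. Hence, for all large $k$, the curves $a_s\in L^2_k$ and $b_s\in L^2_{-k}$ are continuous on $[0,1]$ and $C^1$ on $(0,1)$. As $\Phi'$ is bounded and continuous, $F$ is continuous and may be differentiated by the chain and product rules.

Fix $0<s<1$ and drop it from the notation. For all large $k$ we have $a\in H^1_k$ and $\psi,1/\psi,b\in H^1_{-k}$. Combining this with the pointwise bounds, with $\Phi(0)=0$ and with the boundedness of $\Phi'$ and $\Phi''$, we find that for all large $k$,
$$f,\quad\Phi(f)\psi,\quad(\Phi(f)-f\Phi'(f))b\ \in H^1_k,\qquad\Phi'(f)b\in H^1_{-k}.$$
So \eqref{weak} applies and gives
$$F'=\cE_\lambda\big(\psi f,\Phi'(f)b\big)-\cE_\lambda\big(b,\Phi(f)\psi\big)+\cE_\lambda\big(\psi,(\Phi(f)-f\Phi'(f))b\big),$$
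where we have added the last term, which is zero by \eqref{psi}. The terms containing $\lambda$ cancel. The remaining integrand is
\begin{multline*}
(\psi\nabla f+f\nabla\psi)\cdot(\Phi''b\nabla f+\Phi'\nabla b)-\nabla b\cdot(\Phi'\psi\nabla f+\Phi\nabla\psi)\\
+\nabla\psi\cdot\big((\Phi-f\Phi')\nabla b-f\Phi''b\nabla f\big)=\Phi''(f)|\nabla f|^2\psi b.
\end{multline*}
Since $\Phi''(f)=-(f+\delta)^{-2}$ and $\psi b\,d\mu=d\nu_s$, the formula follows.
\end{proof}

\begin{lem}\label{lem:res}
Let $\lambda>0$ and let $\varphi\ge0$ be continuous. If $r(x)=\int R^V_\lambda(x,y)\varphi(y)\,dy$ is locally bounded, then $(\lambda-\Delta-V)r=\varphi$ in distributions.
\end{lem}

\begin{proof}
Let $U=V-\lambda$ and
$$Z_s=\int_s^\infty\exp\Big(\int_s^tU(X_\sigma)\,d\sigma\Big)\varphi(X_t)\,dt.$$
Then $\EE_xZ_0=r(x)<\infty$. Almost surely, $Z$ is locally absolutely continuous and $Z_s'=-\varphi(X_s)-U(X_s)Z_s$. Let $\tau$ be the exit time of a ball $D\ni x$. Integrating over $[0,\tau]$ and using the strong Markov property, we get
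$$r(x)=\EE_xr(X_\tau)+\EE_x\int_0^\tau(\varphi+Ur)(X_s)\,ds.$$
The integrals converge absolutely by \eqref{H} and the local boundedness of $r$. The first term is harmonic in $D$, and the second is the Green potential of $\varphi+Ur\in L^1(D)$. Hence $-\Delta r=\varphi+Ur$ in $D$.
\end{proof}

\begin{lem}\label{lem:usc}
Let $V_n,V\in L^1_{loc}$, $V_n\le N<\infty$ and $V_n\to V$ a.e. Then $\limsup_n\Lambda(V_n,\gamma)\le\Lambda(V,\gamma)$.
\end{lem}

\begin{proof}
We may assume that the upper limit $L$ is finite. Along a subsequence choose $u_n\in\cC$ with $\int u_n^2d\gamma=1$ and
$$\int\big(|\nabla u_n|^2+(N-V_n)u_n^2\big)\,d\gamma\to N-L.$$
The Gaussian Sobolev space $H^1(\gamma)$ embeds compactly in $L^2(\gamma)$, as the Hermite expansion shows. So we may assume that $u_n\to u$ in $L^2(\gamma)$, a.e., and weakly in $H^1(\gamma)$. By weak lower semicontinuity and Fatou's lemma, $\int(|\nabla u|^2+(N-V)u^2)\,d\gamma\le N-L$. Truncating $u$ and cutting it off gives $\Lambda(V,\gamma)\ge L$.
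\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Let $a=r_1/(2\sqrt t)$ and $b=r_2/(2\sqrt t)$. The substitution $s=tu/(1+u)$ turns $\int_0^tg(s,x,z)g(t-s,z,y)\,ds/g(t,x,y)$ into
$$(4\pi)^{-d/2}t^{1-d/2}e^{-\frac{(r_1+r_2)^2-|x-y|^2}{4t}}\int_0^\infty u^{-d/2}(1+u)^{d-2}e^{-(b\sqrt u-a/\sqrt u)^2}du.$$
We use $(1+u)^{d-2}\approx1+u^{d-2}$ and substitute $1/u$ for $u$ in the second resulting term. The integral is then comparable with $f(a,b)+f(b,a)$, where
$$f(a,b)=\int_0^\infty u^{-d/2}e^{-(b\sqrt u-a/\sqrt u)^2}du\approx a^{2-d}(1+4ab)^{(d-3)/2}$$
by \cite[Theorem~1.6]{BDS}. Since $4ab=r_1r_2/t$, integration against $|V(z)|\,dz$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} R.~Bessonov and S.~Denisov, A spectral Szeg\H{o} theorem on the real line, \emph{Adv. Math.} 359 (2020).

\bibitem{Bo} S.~G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).

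\bibitem{BDS} K.~Bogdan, J.~Dziuba\'nski and K.~Szczypkowski, Characterization of sharp global Gaussian estimates for Schr\"odinger heat kernels, arXiv:1606.03745.

\bibitem{BDS2} K.~Bogdan, J.~Dziuba\'nski and K.~Szczypkowski, Sharp Gaussian estimates for heat kernels of Schr\"odinger operators, \emph{Integral Equations Operator Theory} 91 (2019); arXiv:1706.06172.

\bibitem{Da} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DS} E.~B. Davies and B.~Simon, $L^p$ norms of non-critical Schr\"odinger semigroups, \emph{J. Funct. Anal.} 102 (1991).

\bibitem{De} B.~Devyver, Heat kernel and Riesz transform of Schr\"odinger operators, arXiv:1503.00510.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986).

\bibitem{FNV} M.~Frazier, F.~Nazarov and I.~E. Verbitsky, Global estimates for kernels of Neumann series and Green's functions, \emph{J. London Math. Soc.} 90 (2014); arXiv:1403.3945.

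\bibitem{GP} D.~Ganguly and Y.~Pinchover, On the equivalence of heat kernels of second-order parabolic operators, \emph{J. Anal. Math.} 140 (2020); arXiv:1606.08601.

\bibitem{Gr} A.~Grigor'yan, Heat kernels on weighted manifolds and applications, \emph{Contemp. Math.} 398 (2006).

\bibitem{JS} T.~Jakubowski and K.~Szczypkowski, Sharp and plain estimates for Schr\"odinger perturbation of Gaussian kernel, arXiv:2012.06817.

\bibitem{KKK} D.~Kim, P.~Kim and K.~Kuwae, Stability of estimates for fundamental solutions under Feynman--Kac perturbations for symmetric Markov processes, arXiv:2204.01419.

\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{LS} V.~Liskevich and Yu.~Semenov, Two-sided estimates of the heat kernel of the Schr\"odinger operator, \emph{Bull. London Math. Soc.} 30 (1998).

\bibitem{MS} P.~D. Milman and Yu.~A. Semenov, Heat kernel bounds and desingularizing weights, \emph{J. Funct. Anal.} 202 (2003).

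\bibitem{N} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).

\bibitem{No} J.~R. Norris, Long-time behaviour of heat flow: global estimates and exact asymptotics, \emph{Arch. Rational Mech. Anal.} 140 (1997).

\bibitem{SC} L.~Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, \emph{J. Differential Geom.} 36 (1992).

\bibitem{Si} B.~Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

\bibitem{T} M.~Takeda, Gaussian bounds of heat kernels for Schr\"odinger operators on Riemannian manifolds, \emph{Bull. London Math. Soc.} 39 (2007).

\bibitem{Z} Q.~S. Zhang, A sharp comparison result concerning Schr\"odinger heat kernels, \emph{Bull. London Math. Soc.} 35 (2003).

\end{thebibliography}
\end{document}
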